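\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[A short proof for Ising crossing probabilities with free b.c.]{A short proof of conformal invariance of Ising crossing probabilities with free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benoist, Duminil-Copin and Hongler \cite{BDH} that spin crossing probabilities of the critical planar Ising model with free boundary conditions have a conformally invariant scaling limit. We remove one FK cluster at a corner of the domain and apply a maximum principle to the resulting inequality. The inputs on the model are the convergence of a single FK interface to SLE$(16/3)$ and the FK crossing bounds. No spin interface is used.
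\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ising model and its FK representation}

A \emph{discrete domain} of mesh $\delta$ is a finite connected subgraph $G$ of $\delta\mathbb Z^2$ which contains every edge surrounded by one of its cycles. The \emph{tile} of a vertex is the open square of side $\delta$ centered at it. Gluing the tiles of $G$ along the dual edges $e^*$, $e\in G$, and filling in the centers of the faces of $G$, we get a simply connected domain $D$, possibly with slits. Its boundary, understood in the sense of prime ends, is a cyclic sequence of sides of tiles, which we call \emph{boundary segments}. A vertex \emph{lies on} a boundary arc if this arc contains a side of its tile.

The critical Ising measure with free boundary conditions $\mu^{\rm free}_G$ gives $\sigma\in\{-1,1\}^G$ a probability proportional to $\exp(\beta_c\sum_{xy\in G}\sigma_x\sigma_y)$, where $\beta_c=\frac12\ln(1+\sqrt2)$. The critical FK measure gives a set $\omega$ of \emph{open} edges a probability proportional to $(\sqrt2)^{|\omega|}\,2^{k(\omega)}$, where $k(\omega)$ is the number of clusters. Giving the clusters independent fair signs produces a sample of $\mu^{\rm free}_G$. We refer to \cite{Gr} for this \emph{Edwards--Sokal coupling} and for the domain Markov property of the FK measure.

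\subsection{Main result}

A \emph{topological rectangle} $(\Omega,a,b,c,d)$ is a Jordan domain with four boundary points in clockwise order. A \emph{chart} is a conformal map $\varphi$ from $\Omega$ onto the upper half-plane $\HH$ with $\varphi(a)=0$ and $\varphi(c)=\infty$. It gives the rectangle the \emph{coordinates}
\[
z=(u,v):=\big(\varphi(d),-\varphi(b)\big),
\]
so that the arcs $[ab]$ and $[cd]$ become $[-v,0]$ and $[u,+\infty]$. We write $|z|=|u|+|v|$ and $\tilde z=(v,u)$. Exactly one chart is \emph{normalized} by $|z|=1$, and the corresponding $z$ depends only on the conformal type of the rectangle.

A \emph{discrete rectangle} is a discrete domain with four endpoints $a,b,c,d$ of boundary segments, in clockwise order. We allow $a=b$ or $a=d$, and define charts of $D$ as above. The event $[ab]\leftrightsquigarrow[cd]$ is that a path of $+$ spins in $G$ joins a vertex lying on $[ab]$ to a vertex lying on $[cd]$. For the event $[ab]\overset{\star}{\leftrightsquigarrow}[cd]$, the path may also step diagonally between two vertices with a common neighbor in $G$. (In an induced subgraph with connected complement, which is the setting of \cite{BDH}, this allows all diagonal steps.)

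Discrete rectangles $(\Omega^\delta,a^\delta,b^\delta,c^\delta,d^\delta)$ \emph{approximate} $(\Omega,a,b,c,d)$ if they stay in a bounded set and converge in the Carath\'eodory sense. This means that, for normalized charts, $\varphi_\delta^{-1}\to\varphi^{-1}$ locally uniformly and the coordinates converge. The usual discretization, by the main component of $\Omega\cap\delta\mathbb Z^2$ and the boundary points closest to $a,b,c,d$, is an example.

\begin{thm}\label{thm:main}
There is a function $f$ of topological rectangles, depending only on the conformal type, such that for every $(\Omega,a,b,c,d)$ and every approximation of it,
\[
\lim_{\delta\to0}\mu^{\rm free}_{\Omega^\delta}\big([a^\delta b^\delta]\leftrightsquigarrow[c^\delta d^\delta]\big)
=\lim_{\delta\to0}\mu^{\rm free}_{\Omega^\delta}\big([a^\delta b^\delta]\overset{\star}{\leftrightsquigarrow}[c^\delta d^\delta]\big)
=f(\Omega,a,b,c,d).
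\]
\end{thm}

This invariance was observed numerically by Langlands, Lewis and Saint-Aubin \cite{LLS} and proved by Benoist, Duminil-Copin and Hongler \cite{BDH}. Their proof starts from the convergence of the spin interface with $+/-/$free boundary conditions, due to Hongler and Kyt\"ol\"a \cite{HK} and reproved by Izyurov \cite{Iz}. They show that a spin exploration path is tight, control its boundary hits, and identify its limit as SLE$(3,-\frac32,-\frac32)$ using a uniqueness theorem for singular stochastic differential equations \cite{MS}. Another route to the spin clusters, due to K\"ohler-Schindler and Lehmkuehler \cite{KL}, goes through the limit of the whole FK loop ensemble and the CLE percolations of Miller, Sheffield and Werner \cite{MSW}.

The proof below uses none of these results. It takes the limit of no new curve, and it never has to decide whether a discrete curve touches the boundary. The equality of the two limits requires no separate work. On the other hand, it does not yield the convergence of exploration paths proved in \cite{BDH}, nor the resulting expression of $f$ as a hitting probability.

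\subsection{Seeds}

If we delete the FK cluster of the corner $a$, whatever its sign, we are left with another crossing problem with free boundary conditions. To describe this cluster by SLE, we let it start from a short wired arc.

Travelling counterclockwise just inside $\partial D$, one runs along boundary segments and passes from tile to tile, each passage corresponding to an edge of $G$. Call this cyclic sequence of segments and edges the \emph{contour}. Let $x_a$ be the vertex whose tile carries the segment of $[ab]$ that ends at $a$. A \emph{seed} is a stretch of the contour, possibly empty, which starts just after this segment and stops at a point of $[da]$, its \emph{tip}. The edges of the seed form a walk started at $x_a$. If $a=b$, the seed is taken to be empty.

A \emph{seeded rectangle} $Q$ is a discrete rectangle together with a seed and a chart $\varphi$, not necessarily normalized. Let $z(Q)=(u,v)$ be its coordinates and let $s(Q):=\varphi(\text{tip})\in[0,u]$ be the size of its seed. Let $\PP_Q$ be the Edwards--Sokal coupling on $G$ conditioned on all edges of the seed being open, and set
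\[
p(Q):=\PP_Q\big([ab]\leftrightsquigarrow[cd]\big).
\]
For the empty seed, this is the crossing probability with free boundary conditions.

A sequence $(Q_n)$ is \emph{admissible} if the meshes tend to $0$, the domains stay in a bounded set, and $|(\varphi_n^{-1})'(i)|$ is bounded away from $0$. For $\eps\ge0$ and $z\in[0,\infty)^2\setminus\{0\}$, define
\[
f_\eps(z):=\inf\Big\{\liminf_n p(Q_n):\ (Q_n)\text{ admissible},\ z(Q_n)\to z,\ \limsup_n s(Q_n)\le\eps\Big\},
\]
with $\inf\emptyset=1$. Since charts can be rescaled,
\begin{equation}\label{eq:scale}
f_\eps(z/t)=f_{t\eps}(z)\le f_\eps(z)\le f_0(z)\qquad\text{for all }t\ge1 .
\end{equation}
In particular, $f_0$ is a function of $u/v$. It is nonincreasing for $v>0$, because moving $d$ towards $c$ shrinks $[cd]$, so it is Borel. The limit in Theorem~\ref{thm:main} will be $f_0(z)$.

Let $Z:=\{z\in[0,\infty)^2:|z|\ge1\}$. In Section~\ref{sec:maps} we define a random map $\Psi_\eps:Z\to Z$, which describes how the coordinates change when the cluster of a seed of size $\eps$ is removed.

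\begin{thm}\label{thm:step}
There exists $\eta\in(0,1)$ such that for all $\eps>0$ and all $z=(u,v)\in Z$ with $u,v>100\eps$,
\[
f_\eps(z)\ \ge\ (1-\eta)\inf_{z'\in B}f_\eps(z')+\eta\inf_{z'\in B}\EE\big[f_0(\Psi_\eps z')\big],
\]
where $B:=\{z'\in Z:|z'-z|\le100\eps\}$.
\end{thm}

The map $\Psi_\eps$ is $1$-Lipschitz, and the removed cluster makes the crossing by itself with probability of order $\sqrt\eps$. This is much larger than the error $100\eps$, and Theorem~\ref{thm:main} will follow by a maximum principle.

Several of the ideas come from earlier work. FK clusters are used to study spin interfaces in \cite{HK,BH,MSW,KL}. The exploration in Section~\ref{sec:grow} is the usual one for FK loops \cite{Sh,KS2}. Stopping it when the wired arc reaches size $\eps$, so that the Dobrushin case applies, is done in \cite[Appendix~A]{BH} and by Garban and Wu \cite{GW}. Lower envelopes and the doubling of variables are borrowed from the theory of viscosity solutions \cite{CL,BS}.

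\subsection{Organization of the paper}

Section~\ref{sec:maps} introduces $\Psi_\eps$, and Section~\ref{sec:inputs} collects what we need about the FK model. Theorem~\ref{thm:step} is proved in Section~\ref{sec:step} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Definition of the random map $\Psi_\eps$}\label{sec:maps}

\subsection{Removing a hull}

Let $X\subset\overline\HH$ be compact and connected, with $0\in X$. Write $\rad X=\max_{\zeta\in X}|\zeta|$, and let $x_-\le x_+$ be the extreme points of $X\cap\RR$. Let $H_X$ be the unbounded component of $\HH\setminus X$, and let $g_X:H_X\to\HH$ be the conformal map with $g_X(\zeta)-\zeta\to0$ at infinity. It sends $(-\infty,x_-)$ and $(x_+,\infty)$ onto half-lines $(-\infty,y_-)$ and $(y_+,\infty)$. For real $x\notin[x_-,x_+]$, one has (see \cite[Section~3.4]{La})
\begin{equation}\label{eq:g}
0<g_X'(x)\le1\qquad\text{and}\qquad|g_X(x)-x|\le3\rad X .
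\end{equation}
The first bound and the normalization give $g_X(x)\ge x$ for $x>x_+$ and $g_X(x)\le x$ for $x<x_-$.

Let $g^+:\RR\to\RR$ equal $g_X$ on $(x_+,\infty)$ and $y_+$ elsewhere. Let $g^-$ equal $g_X$ on $(-\infty,x_-)$ and $y_-$ elsewhere. For $u,v\ge0$, set
\[
\Psi_X^\pm(u,v):=\big(g^+(u)-y_\pm,\ y_\pm-g^-(-v)\big).
\]
These are the coordinates of what remains of a rectangle when $X$ is removed and the corner $a$ is placed at the right, respectively left, end of $X$.

\begin{lem}\label{lem:psi}
The maps $\Psi=\Psi^\pm_X$ satisfy
\[
|\Psi z-\Psi z'|\le|z-z'|,\qquad|\Psi z|\ge|z|,\qquad|\Psi z-z|\le16\rad X .
\]
If $X_n\to X\ne\{0\}$ in the Hausdorff metric and $z_n\to z$, then $\Psi^\pm_{X_n}z_n\to\Psi^\pm_Xz$.
\end{lem}

\begin{proof}
By \eqref{eq:g}, the functions $g^\pm$ are $1$-Lipschitz, and the four numbers $g^+(u)-u$, $-v-g^-(-v)$, $y_+$ and $-y_-$ lie in $[0,4\rad X]$. This gives the three inequalities.

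Consider the union of $X$ and its complex conjugate. Let $h$ map the unbounded component of its complement conformally onto $\{|\zeta|>1\}$, with $h(\infty)=\infty$ and $h'(\infty)>0$. By reflection,
\[
g_X=\tfrac14(y_+-y_-)(h+1/h)+\tfrac12(y_++y_-),
\]
so $y_\pm$ are continuous functions of the first two Laurent coefficients of $h$ at infinity. Hausdorff convergence of $X_n$ implies kernel convergence of the unbounded components, hence $h_n\to h$ locally uniformly by Carath\'eodory's theorem. Therefore $y_\pm(X_n)\to y_\pm(X)$, and $g_n^+(x)\to g^+(x)$ for $x>x_+$. For $x\le x_+$ the same holds, since $y_+(X_n)\le g_n^+(x)\le g_n^+(x')$ for every $x'>x_+$. The function $g^-$ is treated likewise, and the Lipschitz bound lets $z_n$ vary.
\end{proof}

\subsection{The SLE hull}

Let $X_\eps$ be the union of $[-\eps/2,\eps/2]$ and the trace of a chordal SLE$(16/3)$ in $\HH$ from $\eps/2$ to $-\eps/2$. Let $\xi$ be an independent fair sign, and define
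\[
\Psi_\eps:=\Psi^{\xi}_{X_\eps}.
\]

We need one SLE estimate. For $\kappa\in(4,8)$, an SLE$(\kappa)$ from $0$ to $\infty$ hits $[1,1+t]$ with probability comparable to $t^{8/\kappa-1}$ for $0<t\le1$; see \cite[Lemma~6.6]{RS}. For $\kappa=16/3$ the exponent is $1/2$. In particular, a given boundary point is almost surely not hit, so $X_\eps$ is compact. The map $\zeta\mapsto(\zeta-\eps/2)/(\zeta+\eps/2)$ sends the ends of our curve to $0$ and $\infty$, and sends $[3,+\infty]$ to an interval whose endpoints have ratio at least $1+\eps/3$. By scaling, there exists $\theta>0$ such that
\begin{equation}\label{eq:sqrt}
\PP\big(\xi=+\ \text{ and }\ x_+(X_\eps)\ge3\big)\ge\theta\sqrt\eps\qquad\text{for all }0<\eps\le1 .
\end{equation}

\section{Two results on the FK-Ising model}\label{sec:inputs}

We first record two facts about an admissible sequence $(Q_n)$.
\begin{itemize}
\item[(A1)] The images of the tiles under $\varphi_n$ have spherical diameters tending to $0$ uniformly. This is Beurling's estimate, since $\varphi_n^{-1}(i)$ stays away from $\partial D_n$ by Koebe's theorem.
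\item[(A2)] Suppose that $Q_n'$ has domain $\varphi_n^{-1}(H_{X_n})$ and chart $g_{X_n}\circ\varphi_n-t_n$, where $\rad X_n$ and $t_n\in\RR$ are bounded. Then $(Q'_n)$ is admissible. This follows from Koebe's distortion theorem, since $g_{X_n}$ is uniformly close to the identity near $iR$ for large $R$.
\end{itemize}

\subsection{A result on convergence of interfaces}

Under $\PP_Q$, the edges follow the FK measure with Dobrushin boundary conditions: wired along the seed and free elsewhere. The \emph{interface} is the curve from the tip to $a$ which separates the cluster of the seed from the dual cluster of the free arc. The following theorem of Chelkak, Duminil-Copin, Hongler, Kemppainen and Smirnov builds on \cite{Sm}.

\begin{thm}[{\cite[Theorems~2 and~3]{CDHKS}, \cite[Section~1]{KS}}]\label{thm:sle}
Consider uniformly bounded discrete Dobrushin domains, with meshes tending to $0$, which converge in the Carath\'eodory sense. The images of the critical FK interfaces under the uniformizing maps converge in law to chordal ${\rm SLE}(16/3)$, uniformly up to reparametrization in the spherical metric.
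\end{thm}

Only conformal images of the curves are involved, so no boundary regularity is required. By Montel's theorem, the result applies to every admissible sequence with $s(Q_n)\to\eps>0$.

The trace of the interface does not depend on the direction in which it is run, and the lattice model is invariant under reflections. Applying Theorem~\ref{thm:sle} to a sequence of domains and to their mirror images, we see that the law of $X_\eps$ is invariant under reflection in the imaginary axis. Reflecting $X$ and changing the sign exchanges the two coordinates in the definition of $\Psi^\pm_X$. Hence
\begin{equation}\label{eq:sym}
\Psi_\eps\tilde z\quad\text{and}\quad\widetilde{\Psi_\eps z}\quad\text{have the same law.}
\end{equation}

\subsection{A result on FK crossings}

\begin{thm}[{\cite[Theorem~1.1]{CDH}}]\label{thm:rsw}
For every $L>1$ there exists $\eta>0$ with the following property. If the discrete extremal length between two opposite arcs of a discrete rectangle lies in $[1/L,L]$, then, for any boundary conditions, the critical FK probability that an open path joins these arcs lies in $[\eta,1-\eta]$.
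\end{thm}

Discrete and continuous extremal lengths are uniformly comparable \cite[Proposition~6.2]{Ch}. We only use Theorem~\ref{thm:rsw} for the half-annuli $A_r:=\{\zeta\in\HH:r<|\zeta|<2r\}$. An \emph{edge of $A_r$} is an edge of $G$ whose two tiles are mapped into $A_r$ by the chart. An \emph{open arch} in $A_r$ is a simple path of open edges of $A_r$, extended to $\partial D$ by a half-edge at each end, whose image joins the negative and positive half-axes. A \emph{dual arch} is a path of duals of closed edges of $A_r$ whose image does the same.

\begin{lem}\label{lem:arch}
There exists $\eta\in(0,1)$ with the following property. Let $(Q_n)$ be admissible and $r>\limsup s(Q_n)$. For large $n$, given the states of all edges other than those of $A_r$, each kind of arch exists in $A_r$ with conditional probability at least $\eta$.
\end{lem}

\begin{proof}
Take the tiles whose images meet the half-circle of radius $4r/3$. The boundary of their union contains a crosscut of $D_n$ made of dual edges, whose image is within $o(1)$ of the half-circle by (A1). Do the same with the radius $5r/3$. The two crosscuts bound a discrete rectangle which avoids the seed. For large $n$, its two extremal lengths lie between absolute positive constants. The claim follows from the domain Markov property, Theorem~\ref{thm:rsw} and planar duality.
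\end{proof}

From now on, $\eta$ is the constant of Lemma~\ref{lem:arch}.

\begin{lem}\label{lem:thin}
If $k\in\mathbb N$ and $v>4^ku$, then $f_\eps(u,v)\ge1-(1-\eta^2/2)^k$ for every $\eps\ge0$. In particular, $f_0(0,v)=1$.
\end{lem}

\begin{proof}
Let $(Q_n)$ be admissible with $z(Q_n)\to(u,v)$, and pick $r$ with $u<r<4^{-k}v$. Let $N$ count the indices $0\le j<k$ for which there are both an open arch in $A_{4^jr}$ and a dual arch in $A_{2\cdot4^jr}$. For large $n$, Lemma~\ref{lem:arch} shows that $N$ dominates a binomial variable with parameters $k$ and $\eta^2$. The $N$ open arches join $[ab]$ to $[cd]$, and they lie in distinct clusters because the dual arches separate them. Hence $1-p(Q_n)\le\EE[2^{-N}]\le(1-\eta^2/2)^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:step} (The one-step inequality)}\label{sec:step}

We first grow the seed to size $\eps$, which succeeds with probability at least $\eta$. We then remove its cluster.

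\subsection{Step 1: growing the seed}\label{sec:grow}

\begin{lem}\label{lem:grow}
Let $\eps>0$, and let $(Q_n)$ be admissible with $\limsup s(Q_n)\le\eps$ and $z(Q_n)\to(u,v)$, where $u,v>100\eps$. For large $n$, there is a random seeded rectangle $Q_n'$, taking finitely many values, such that:
\begin{itemize}
\item[(i)] $p(Q_n)\ge\EE[p(Q_n')]$;
\item[(ii)] every sequence of possible values of the $Q'_n$ is admissible and satisfies
\[
\limsup s(Q_n')\le\eps,\qquad|z(Q_n')|\ge|z(Q_n)|,\qquad|z(Q_n')-z(Q_n)|\le80\eps;
\]
\item[(iii)] $s(Q_n')\ge\eps$ with probability at least $\eta$.
\end{itemize}
\end{lem}

\begin{proof}
Sample a configuration from $\PP_{Q_n}$, and repeatedly look at the item of the contour that follows the seed.
\begin{itemize}
\item If it is a boundary segment or an open edge, append it to the seed.
\item If it is a closed edge $e$, delete it from the graph. This slits the domain along $e^*$, starting from the tip. If the graph becomes disconnected, keep only the component adjacent to $c$.
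\end{itemize}
Let $X$ be the union of $[0,s(Q_n)]$ and the images, under the initial chart $\varphi_n$, of all appended segments and all slits. This set is connected, and the current domain is $\varphi_n^{-1}(H_X)$. We stop as soon as the current seed has size at least $\eps$ or $\rad X>4\eps$. By (A1), for large $n$ we have $\rad X\le5\eps$ throughout, so $b$, $c$ and $d$ are never reached.

When a slit disconnects the domain, its second endpoint corresponds to the second passage of the contour through $e$. This passage is not in the seed, because $e$ is closed. If it comes after the seed, on $[da]$, then a pocket is discarded, and neither the seed nor $[ab]$ changes. Otherwise it is on $[ab]$, and the discarded component contains the whole seed. In that case, we move $a$ to the second endpoint of the slit and continue with the empty seed. Thus the current corner $a$ always corresponds to $x_-(X)$. We take $g_X\circ\varphi_n-y_-(X)$ as the current chart, and measure the seed in it.

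Each move lengthens the seed or deletes an edge, so the procedure stops. Let $Q_n'$ be its final state.

(i) The revealed edges that remain in the graph are those of the seed, and all edges joining this graph to discarded vertices are closed. Given the exploration, the remaining configuration therefore has law $\PP_{Q_n'}$. The arc $[cd]$ is unchanged and the new arc $[ab]$ is part of the old one, so a crossing of $Q_n'$ is a crossing of $Q_n$.

(ii) Admissibility is (A2). The bounds on the coordinates follow from Lemma~\ref{lem:psi}, as $z(Q'_n)=\Psi^-_Xz(Q_n)$. Deleting an edge either empties the seed or removes a hull attached at or to the right of the tip, which cannot increase the size of the seed by \eqref{eq:g}. So the size increases only when a boundary segment is appended. Hence $s(Q_n')$ either equals $s(Q_n)$, or exceeds $\eps$ by at most the length of one boundary segment in the chart of $Q_n'$. This length is $o(1)$ by (A1).

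(iii) With probability at least $\eta$, there is an open arch in $A_{2\eps}$ for the initial chart. Let $\pi$ be its image. Initially, $X$ lies beneath $\pi$. No slit can meet $\pi$, and the boundary segment at the left end of $\pi$ is never appended, since it belongs to $[ab]$. Hence $X$ stays beneath $\pi$, and $\rad X\le4\eps$, until the boundary segment at the right end of $\pi$ is appended. If the procedure lasts that long, the tip then corresponds to $x_+(X)\ge2\eps$, and the seed has size
\[
y_+-y_-\ge x_+-x_-\ge2\eps .
\]
So whenever the arch exists, the procedure stops with a seed of size at least $\eps$.
\end{proof}

\subsection{Step 2: removing the cluster of the seed}

\begin{lem}\label{lem:remove}
Let $(Q_n)$ be admissible with $s(Q_n)\to\eps>0$ and $z(Q_n)\to(u,v)$, where $v>0$. Then
\[
\liminf_n p(Q_n)\ge\EE\big[f_0\big(\Psi_\eps(u-\eps/2,\,v+\eps/2)\big)\big].
\]
\end{lem}

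\begin{proof}
Put $\psi_n=\varphi_n-\eps/2$. Let $C_n$ be the FK cluster of $x_a$, which contains the edges of the seed, and let $\xi$ be its sign. Take the vertices of $C_n$ that belong to the seed or border the interface; they form the outer boundary of $C_n$. Let $X_n$ be the closure of the image of their tiles under $\psi_n$. By Theorem~\ref{thm:sle}, (A1) and Skorokhod's representation theorem, we may assume that $X_n\to X_\eps$ almost surely in the Hausdorff metric. We may also use the same independent sign $\xi$ for all $n$.

Suppose that $X_n$ is bounded, as is almost surely the case for large $n$. Then $\psi_n^{-1}(H_{X_n})$ is the domain of the component $G_n'$ of $G_n\setminus C_n$ adjacent to $c$. Given $C_n$ and $\xi$, the spins of $G_n'$ have law $\mu^{\rm free}_{G_n'}$. Mark on its boundary the point $c$ and the points $a',b',d'$ which $g_{X_n}\circ\psi_n$ sends to
\[
y_\xi,\qquad g^-(\psi_n(b)),\qquad g^+(\psi_n(d))
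\]
respectively. With the empty seed and the chart $g_{X_n}\circ\psi_n-y_\xi$, this defines a seeded rectangle $Q_n'$, whose coordinates are
\[
z(Q_n')=\Psi^\xi_{X_n}\big(z(Q_n)+(-\eps/2,\eps/2)\big).
\]

A crossing of $Q'_n$ yields a crossing of $Q_n$. Indeed, every boundary segment of $[cd']$ belongs to $[cd]$. If $\xi=-$, every boundary segment of $[a'b']$ belongs to $[ab]$. If $\xi=+$, a vertex lying on $[a'b']$ either lies on $[ab]$ or has a neighbor in $C_n$, and $C_n$ is a connected set of $+$ spins containing $x_a$. Therefore
\[
p(Q_n)\ge\EE\big[p(Q_n')\,\mathbf 1_{X_n\text{ bounded}}\big].
\]

Almost surely, $(Q_n')$ is admissible by (A2), and $z(Q_n')\to\Psi_\eps(u-\eps/2,v+\eps/2)$ by Lemma~\ref{lem:psi}. We conclude by Fatou's lemma and the definition of $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $(Q_n)$ be any sequence as in the definition of $f_\eps(z)$, and let $Q_n'$ be given by Lemma~\ref{lem:grow}. Let $I_n$ be the minimum of $p$ over all possible values of $Q_n'$, and let $J_n\ge I_n$ be the minimum over those with $s\ge\eps$. By (i) and (iii),
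\[
p(Q_n)\ge(1-\eta)I_n+\eta J_n .
\]
Choose minimizers for each $n$. By (ii), they form admissible sequences, and their coordinates accumulate only at points of $Z$ within $80\eps$ of $z$. The definition of $f_\eps$ gives $\liminf I_n\ge\inf_Bf_\eps$. The minimizers for $J_n$ satisfy $s\to\eps$, so Lemma~\ref{lem:remove}, applied along subsequences, gives $\liminf J_n\ge\inf_{z'\in B}\EE[f_0(\Psi_\eps z')]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (Convergence of crossing probabilities)}\label{sec:main}

\begin{prop}\label{prop:max}
For every $z\in Z$, we have $f_0(z)+f_0(\tilde z)\ge1$.
\end{prop}

\begin{proof}
Suppose that $\alpha:=1-f_0(z_0)-f_0(\tilde z_0)>0$ for some $z_0\in Z$. By Lemma~\ref{lem:thin}, there exists $r\in(0,1)$ such that
\begin{equation}\label{eq:edge}
f_\eps(u,v)>1-\alpha/2\qquad\text{for all }\eps\ge0\text{ and all }(u,v)\in Z\text{ with }u\le2r .
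\end{equation}
Let $0<\eps<\min(\alpha/2,r/100)$, and define on $Z\times Z$
\[
\Phi(z,w):=1-f_\eps(z)-f_\eps(\tilde w)-\frac{|z-w|}{r},\qquad m:=\sup\Phi .
\]
By \eqref{eq:scale}, we have $\alpha\le\Phi(z_0,z_0)\le m\le1$.

Choose $(z,w)$ with $\Phi(z,w)\ge m-\eps>\alpha/2$. By \eqref{eq:scale} again, dividing both points by $\min(|z|,|w|)$ does not decrease $\Phi$, so we may assume that this minimum is $1$. Since $\Phi(z,w)>0$, we have $|z-w|\le r$, and so $|z|\le2$. By \eqref{eq:edge}, the first coordinate of $z$ and the second coordinate of $w$ exceed $2r$. Hence all four coordinates exceed $r>100\eps$.

We can thus apply Theorem~\ref{thm:step} to $z$ and to $\tilde w$. Using \eqref{eq:sym}, we find $z_1,z_2\in Z$ within $100\eps$ of $z$, and $w_1,w_2\in Z$ within $100\eps$ of $w$, such that
\begin{align*}
1-f_\eps(z)-f_\eps(\tilde w)\le{}&(1-\eta)\big[1-f_\eps(z_1)-f_\eps(\tilde w_1)\big]\\
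&+\eta\,\EE\big[1-f_0(\Psi_\eps z_2)-f_0(\widetilde{\Psi_\eps w_2})\big]+2\eps ,
\end{align*}
where the same sample of $\Psi_\eps$ acts on $z_2$ and on $w_2$.

Put $\Lambda:=(|z-w|+200\eps)/r$. By the definition of $m$, the first bracket is at most $m+\Lambda$. So is the second, because $f_0\ge f_\eps$ and $\Psi_\eps$ is a $1$-Lipschitz map from $Z$ to $Z$. Moreover, $|z_2|\le3$, so on the event in \eqref{eq:sqrt} the first coordinate of $\Psi_\eps z_2$ vanishes. On this event $f_0(\Psi_\eps z_2)=1$ by Lemma~\ref{lem:thin}, and the second bracket is at most $0\le\Lambda$. Subtracting $|z-w|/r$, we obtain
\[
m-\eps\le\Phi(z,w)\le m-\eta\,m\,\theta\sqrt\eps+\frac{200\eps}{r}+2\eps .
\]
Hence $\eta\,\alpha\,\theta\sqrt\eps\le(200/r+3)\,\eps$, which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ be the normalized coordinates of $(\Omega,a,b,c,d)$. Let $p_\delta\le p^\star_\delta$ be the two probabilities in the statement, and let $q_\delta$ be the probability that a path of $-$ spins joins $[d^\delta a^\delta]$ to $[b^\delta c^\delta]$.

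With empty seeds and normalized charts, the discrete rectangles are admissible along any sequence $\delta\to0$. Thus $\liminf p_\delta\ge f_0(z)$. The mirror images of $(\Omega^\delta,a^\delta,d^\delta,c^\delta,b^\delta)$ are admissible too, and their coordinates tend to $\tilde z$. By spin-flip symmetry, $\liminf q_\delta\ge f_0(\tilde z)$.

By planarity, a path from $[d^\delta a^\delta]$ to $[b^\delta c^\delta]$ shares a vertex with every $\star$-path from $[a^\delta b^\delta]$ to $[c^\delta d^\delta]$, so $p_\delta^\star+q_\delta\le1$. With Proposition~\ref{prop:max}, this gives
\[
f_0(z)\le\liminf_{\delta\to0}p_\delta\le\limsup_{\delta\to0}p^\star_\delta\le1-f_0(\tilde z)\le f_0(z).
\]
Both probabilities therefore converge to $f(\Omega,a,b,c,d):=f_0(z)$, which depends only on the conformal type.
\end{proof}

\end{document}
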